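\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large On the Unavoidable Singularities of Abelian Gauge Fixing}

\vskip 1cm
{\bf Abstract}
\end{center}

We ask how many eigenvalues of the adjoint field of an abelian projection can be forced to coincide by the topology of a $U(N)$ bundle. We prove that this number is at least the largest $\ell\le N$ of the form $p^k$ or $2p^k$, with $p$ prime, and that it equals $\ell$ whenever $N-\ell\le\frac12\sqrt N$. The equality holds for all $N\le4\cdot10^{18}$ and for a set of $N$ of density one. We also find torsion classes in K-theory that force a singularity of any given prime power order, however much the gauge group is enlarged.

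\section{Singularities of the Abelian Projection}

The abelian projection of 't Hooft \cite{thooft} fixes the gauge by diagonalizing an adjoint field $X$. Geometrically, $X$ is a continuous Hermitian endomorphism of a Hermitian vector bundle $E$ of rank $N$. The base $B$ can be space-time, or its product with a space of parameters. We take it to be a finite complex. The gauge is singular wherever eigenvalues meet,
\begin{equation}
\lambda_{j+1}(x)=\dots=\lambda_{j+n}(x),
\end{equation}
since a whole $U(n)$ is then left unfixed. We call the largest $n$ that occurs on $B$ the {\it order} of $X$. Magnetic monopoles have order two.

In reference \cite{gomez} G\'omez proposed K-theory as the classification of these singularities. He interpreted the type IIA D-branes of \cite{horava} as loci where two or more eigenvalues of the tachyon meet, and he stressed that monopole charges are stable when $N$ grows. That discussion starts from a given singular field. It leaves open which of the higher singularities are imposed by the bundle, and which disappear for a better choice of $X$.

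To make the question precise, let $\mu(N)$ be the least $m$ such that every bundle of rank $N$, over any $B$, has an adjoint field of order at most $m$. Call an integer {\it special} if it is $p^k$ or $2p^k$ with $p$ prime and $k\ge1$. Let $\ell(N)$ be the largest special integer not exceeding $N$.

\medskip\noindent{\bf Theorem 1.} {\it For every $N\ge2$,
\begin{equation}\label{main}
\ell(N)\ \le\ \mu(N)\ \le\ \max\Big\{\ell(N),\ N-\big\lfloor\tfrac12\sqrt N\big\rfloor\Big\}.
\end{equation}
The equality $\mu(N)=\ell(N)$ holds for all $N\le4\cdot10^{18}$, and for all but $O_\epsilon(x^{7/9+\epsilon})$ integers $N\le x$.}

\medskip
For instance, every $U(21)$ bundle has a field of order at most $19$, and $19$ cannot be lowered. On the other hand there is a $U(22)$ bundle on which every field has all $22$ eigenvalues equal somewhere. Our second result extends stability in $N$ to singularities of high order.

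\medskip\noindent{\bf Theorem 2.} {\it For every prime power $q>1$ there are a finite complex $B$ and a torsion class $\xi\in\tilde K(B)$ with the following property. Every adjoint field on every bundle of reduced class $\xi$, of any rank, has order at least $q$.}

\medskip
Let us compare this with earlier work. An $n$-fold coincidence has codimension $n^2-1$ \cite{vnw}, so a generic field has order at most $\sqrt{\dim B+1}$. This gives no restriction once $\dim B\ge N^2-1$, whereas (\ref{main}) holds in every dimension. The topology of the coincidence loci was studied by Arnold \cite{arnold} and recently in \cite{iliasov}. Douglas and Kaminker \cite{dk} studied multiplicities for families of Fredholm operators in a given odd K-theory class, and gave a bound that grows with the dimension.

The closest results concern finite groups. Following \"Ozaydin \cite{ozaydin} and Avvakumov and Karasev \cite{avkar}, Avvakumov and Kudrya \cite{avkud} proved that, for $n$ not special, every compact free $S_n$-space maps equivariantly to $\RR^n$ minus the diagonal. Crabb \cite{crabb} extended this to other representations of finite groups and treated $n=2p^k$. The role of special integers is thus due to these authors. Their self-map of degree zero, applied to the eigenvalues, would already give $\mu(N)<N$ for $N$ not special. That method is designed for spheres. The space of matrices of order at most $m\le N-2$ is not a homotopy sphere, and we shall use instead the decomposition of $BU(N)$ due to Jackowski, McClure and Oliver \cite{jmo}.

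\section{Flat Bundles and Prime Powers}

The lower bound in (\ref{main}) comes from flat bundles with finite holonomy. We use the generalized Sullivan conjecture \cite{carlsson2,lannes}: for a finite $p$-group $P$ and a finite $P$-complex $S$, the natural map $(S^P)^\wedge_p\to{\rm Map}_P(EP,S^\wedge_p)$ is a weak equivalence. The case $\Gamma=P$ of the next lemma is a known Borsuk--Ulam property of $p$-groups, cf.\ \cite{bartsch}.

\medskip\noindent{\bf Lemma 1.} {\it Let $P$ be a normal $p$-subgroup of a finite group $\Gamma$, and let $U$ be an orthogonal representation of $\Gamma$ with $\dim U\ge3$. Suppose that $U^P$ is zero, or is a line on which $\Gamma$ acts nontrivially. Then some finite skeleton of $E\Gamma$ has no $\Gamma$-map to the unit sphere $S$ of $U$.}

\medskip\noindent{\it Proof.} Let $A_d$ be the set of equivariant homotopy classes of maps from the $d$-skeleton to $S$ that extend to the $(d+1)$-skeleton. Two elements with the same image in $A_{d-1}$ have a difference class in the finite group $H^d(\Gamma;\pi_dS)$, and they agree if it vanishes. So all $A_d$ are finite. If none is empty, their inverse limit is not empty, and homotopy extension gives a $\Gamma$-map $E\Gamma\to S$. This map is a $\Gamma$-fixed point of ${\rm Map}_P(E\Gamma,S^\wedge_p)$. Hence $\Gamma$ preserves a component of $S^P$. But $S^P$ is empty, or consists of two points that $\Gamma$ exchanges. \hfill$\Box$

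\medskip
Let $q=p^k$, and let $P_q\subset U(q)$ be the $p$-group generated by the clock and shift matrices
\begin{equation}\label{clock}
e_j\mapsto e^{2\pi ij/q}e_j,\qquad e_j\mapsto e_{j+1}\qquad(j\in\ZZ_q).
\end{equation}
It acts irreducibly on $\CC^q$. If $\ell(N)=q$, take $\Gamma=P=P_q$. If $\ell(N)=2q$, take $P=P_q\times P_q$ and $\Gamma=P\rtimes\ZZ_2$, where $\ZZ_2$ exchanges the two copies of $\CC^q$. In both cases $\Gamma$ is irreducible on $\CC^{\ell(N)}$, and we let it act trivially on the rest of $\CC^N$.

Let $U$ be the space of Hermitian matrices orthogonal to all the $\Gamma$-invariant ones. In the first case $U^P=0$. In the second $U^P$ is spanned by ${\rm diag}(1_q,-1_q,0)$, which changes sign under $\ZZ_2$. By Schur's lemma an invariant matrix is scalar on $\CC^{\ell(N)}$, so a matrix of order less than $\ell(N)$ has a nonzero component in $U$. A field of such order on the associated flat bundle over a skeleton of $B\Gamma$ therefore gives a $\Gamma$-map from the skeleton of $E\Gamma$ to $S$. For a large skeleton this contradicts Lemma 1. Thus $\mu(N)\ge\ell(N)$.

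\section{Localization and Gauge Fixing}

We now show how to avoid singularities. Fix $2\le m<N$ such that the interval $(m,N]$ contains no special integer, and put $s=N-m$. Notice that $N\ge12$.

For a prime $p\le N$, let $\beta$ be the highest power of $p$ dividing some integer in $(m,N]$, and let $a\beta$ be the first multiple of $\beta$ above $m$. Then
\begin{equation}\label{arith}
m<a\beta\le N,\qquad p\nmid a,\qquad a\ge3,\qquad p\beta>(N\bmod p\beta)\ge s .
\end{equation}
The bound $a\ge3$ is where we use the absence of special integers. The last inequality holds because $(m,N]$ contains no multiple of $p\beta$.

Let $G=U(N)$, and let $Y$ be the $G$-space of Hermitian matrices of order at most $m$. It is simply connected, since its complement has codimension $(m+1)^2-1$.

\medskip\noindent{\bf Proposition.} {\it Assume that $6s<N$ and that one of the following holds:
\begin{itemize}
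\item[{\rm(A)}] $4s^2\le N$;
\item[{\rm(B)}] $s<(p-1)(a-1)$ for every prime $p\le N$.
\end{itemize}
Then the bundle $\cE=EG\times_GY\to BG$ has a section. By pull-back, every bundle of rank $N$ has an adjoint field of order at most $m$.}

\medskip
Since $N\ge12$, condition (A) already implies $6s<N$. We construct the section one prime at a time, and then glue.

\subsection*{The results we use}

A closed subgroup $Q\subset G$ is {\it $p$-stubborn} if it is $p$-toral\footnote{That is, an extension of a finite $p$-group by a torus. The irreducible representations of such a group have dimensions that are powers of $p$. In a compact Lie group every $p$-toral subgroup lies in a maximal one, and the maximal ones are conjugate. If $Q\subsetneq P$ are $p$-toral, then $N_P(Q)/Q$ is $p$-toral and nontrivial. For the last two statements see the appendix of \cite{jmo}.} and $W_Q=N_G(Q)/Q$ is finite with no nontrivial normal $p$-subgroup. The maximal torus $T$ is an example, because $W_T=S_N$ and $N\ge5$. Let $\cR$ be the category of the orbits $G/Q$, with $Q$ $p$-stubborn, and of the $G$-maps between them.

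(i) The category $\cR$ is equivalent to a finite one, and each $p$-stubborn subgroup contains its centralizer. The map ${\rm hocolim}_{\cR}\,EG/Q\to BG$ is an isomorphism in $\ZZ_{(p)}$-homology \cite[\S1]{jmo}.

(ii) Let $M$ be a contravariant functor from $\cR$ to $\ZZ_{(p)}$-modules. Then $\lim^jM=0$ provided that the groups $\Lambda^j(W_Q;M(Q))$ of \cite[\S5]{jmo} vanish for all $Q$. Write $\overline W$ for the image of a finite group $W$ in the automorphisms of a module $A$. By \cite[\S6]{jmo} and \cite{grodal}, $\Lambda^j(W;A)=0$ in each of these cases:
\begin{itemize}
\item[(V1)] the kernel of $W\to\overline W$ has order divisible by $p$;
\item[(V2)] $\overline W$ has a nontrivial normal $p$-subgroup;
\item[(V3)] $j$ exceeds the rank of every elementary abelian $p$-subgroup of $\overline W$.
\end{itemize}

(iii) A diagram $F$ of connected simple spaces has a nonempty homotopy limit if $\lim^{i+1}\pi_iF=0$ for all $i\ge1$. The limit is connected if also $\lim^i\pi_iF=0$ for all $i\ge1$ \cite{bousfield2,wojt}.

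\subsection*{The fixed sets}

Fix a prime $p\le N$ and a $p$-stubborn subgroup $Q$. Its centralizer is abelian by (i). Therefore $\CC^N=V_1\oplus\dots\oplus V_r$ with pairwise inequivalent irreducible summands. We call these {\it blocks}, and we call $w_j=\dim V_j$ the {\it weight} of a block. Weights are powers of $p$. A $Q$-invariant Hermitian matrix is a vector $y\in\RR^r$, with one eigenvalue for each block. Call a set of blocks {\it critical} if its total weight exceeds $m$. Then
\begin{equation}
Y^Q=\{y\in\RR^r:\ y\hbox{ is not constant on any critical set}\}.
\end{equation}
The blocks outside a critical set have total weight at most $s-1$. In particular a block of weight at least $s$ belongs to every critical set.

The space $Y^Q$ may be disconnected, and it may have homotopy groups in inconveniently low degrees. We replace it by a subspace $F(Q)$ in two situations. In all others we put $F(Q)=Y^Q$.

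{\it First situation.} Suppose that some block is {\it heavy}, meaning that its weight exceeds $\beta$. Put
\begin{equation}\label{first}
F(Q)=\Big\{y:\ y_j>0\hbox{ on all heavy blocks},\quad\sum_{y_j<0}w_j\ge s\Big\}.
\end{equation}
The positive and the negative coordinates each carry weight at least $s$, so $F(Q)\subset Y^Q$. The total weight of the blocks that are not heavy is congruent to $N$ modulo $p\beta$, hence at least $s$ by (\ref{arith}). So $F(Q)$ contains the vector equal to $1$ on heavy blocks and to $-1$ on the others. It is star-shaped about this vector, and therefore contractible.

{\it Second situation.} Suppose that (A) holds and $a<p$. Then $m<p\beta$, so $N<p\beta$ and there are no heavy blocks. From $p\le N$ we get $\beta\ge p$, so $\beta^2>N\ge4s^2$. Thus
\begin{equation}
N=a\beta+t,\qquad0\le t<s<\beta/2 .
\end{equation}
If $Q$ has $a$ blocks of weight $\beta$, we keep $F(Q)=Y^Q$. This is the set where those $a$ coordinates are not all equal, so it is homotopy equivalent to $S^{a-2}$.

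Suppose that $Q$ has exactly $a-1$ such blocks, say $V_1,\dots,V_{a-1}$. The other blocks span a space of dimension $w=\beta+t$. Let $z(y)$ be the $\lceil w/2\rceil$-th eigenvalue of $y$ on this space, counted with multiplicity. This median is continuous, and it equals any eigenvalue whose multiplicity on this space exceeds $w/2$. Put
\begin{equation}\label{second}
F(Q)=\{y:\ y_1,\dots,y_{a-1},z(y)\hbox{ are not all equal}\}.
\end{equation}
A critical set contains $V_1,\dots,V_{a-1}$ and further blocks of total weight greater than $w-s>w/2$. Hence $F(Q)\subset Y^Q$. Moving $y_a,\dots,y_r$ linearly to $z(y)$ does not change the median, so again $F(Q)\simeq S^{a-2}$.

These definitions are invariant under conjugation. To see that $F$ is a subfunctor of $G/Q\mapsto Y^Q$, we must check that $F(Q)\subset F(Q')$ for $Q'\subset Q$. Each block of $Q'$ lies in a block of $Q$. There is nothing to check if $F(Q')=Y^{Q'}$. A heavy block of $Q'$ lies in a heavy block of $Q$, which settles (\ref{first}). For (\ref{second}), the spaces $V_1,\dots,V_{a-1}$ are also blocks of $Q$. If $Q$ has no other block of weight $\beta$, the two conditions are the same. If it has another one, then $z(y)$ is the eigenvalue on that block because $\beta>w/2$, and the conditions are again the same.

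\subsection*{Vanishing of the obstructions}

\noindent{\bf Lemma 2.} {\it Each $F(Q)$ is connected and simple, and
$\Lambda^{i+1}(W_Q;\pi_iF(Q)\otimes\ZZ_{(p)})=0$ for all $i\ge1$.}

\medskip\noindent{\it Proof.} This is clear if $F(Q)$ is contractible. If it is homotopy equivalent to a sphere of positive dimension, $W_Q$ acts on its homotopy groups through the degree $\pm1$. Then (V3) applies, since $i+1\ge2$. We may therefore assume that $F(Q)=Y^Q$ and that all weights are at most $\beta$. When (A) holds and $a<p$, we may also assume that at most $a-2$ blocks have weight $\beta$.

Let $c$ be the least number of blocks in a critical set. Then
\begin{equation}\label{count}
c\ge a\ge3,\qquad r\le c+s-1 .
\end{equation}
The space $Y^Q$ is the complement of linear subspaces of codimension at least $c-1$, so it is $(c-3)$-connected.

If $c=3$, then $a=3$, and $6s<N$ gives $m>5\beta/2$ and $s<m/5<\beta$. A critical set of three blocks must then consist of blocks of weight $\beta$, and these belong to every critical set. So $Y^Q\simeq S^1$, a case already treated. From now on $c\ge4$, and $Y^Q$ is simply connected.

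The group $W_Q$ acts on $Y^Q$ by permuting blocks. The kernel of this permutation action is $N_L(Q)/Q$, where $L=\prod U(V_j)$. By (V1) we may assume that its order is prime to $p$. Then $Q$ is a maximal $p$-toral subgroup of $L$. Conjugacy of such subgroups gives $N_G(L)=L\cdot N_G(Q)$. Thus $W_Q$ acts through the full group
\begin{equation}\label{weyl}
N_G(L)/L=\prod_kS_{n_k},
\end{equation}
where $n_k$ is the number of blocks of weight $p^k$.

Suppose first that $n_k\ge p$ for some $k$ with $p^k\ge s$. These $n_k$ blocks lie in every critical set. Let $O(n_k-1)$ act on their coordinates, fixing the diagonal. This action fixes the complement of $Y^Q$ pointwise, so it preserves $Y^Q$. It extends the action of $S_{n_k}$. Even permutations lie in the connected group $SO(n_k-1)$, and hence act trivially on homotopy groups. For odd $p$ we conclude by (V1). For $p=2$ the normal subgroup $S_{n_k}$ of (\ref{weyl}) acts either trivially or through a group of order two, and we conclude by (V1) or (V2).

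We are left with the case where $n_k\le p-1$ whenever $p^k\ge s$. Elementary abelian $p$-subgroups of (\ref{weyl}) have rank at most $r/p$. By connectivity, (V1) and (V3), a nonzero group $\Lambda^{i+1}$ requires $c-1\le i+1\le r/p$. By (\ref{count}) this implies
\begin{equation}\label{bad}
(p-1)(c-1)\le s .
\end{equation}
This is impossible under (B), since $c\ge a$. It is also impossible for $s=1$. So assume (A) and $s\ge2$.

Call a block {\it small} if its weight is at most $s-1$. We claim that the small blocks in any critical set have total weight greater than $a\beta/(p+1)$. If $\beta<s$, all blocks are small, and the claim follows from $m>N/3$. If $\beta\ge s$, summing a geometric series shows that the blocks that are not small have total weight at most
\[
p\beta-s\quad\hbox{if }a>p,\qquad\qquad(a-2)\beta+(\beta-s)\quad\hbox{if }a<p .
\]
A critical set has weight greater than $m\ge a\beta-s$. Its small blocks thus weigh more than $(a-p)\beta$ in the first case, and more than $\beta$ in the second. Both numbers are at least $a\beta/(p+1)$, which proves the claim.

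Since $a\beta>m\ge4s^2-s$, we obtain
\begin{equation}
c>\frac{4s^2-s}{(p+1)(s-1)}>\frac{4s+3}{p+1}.
\end{equation}
For $p=2$ this gives $c-1>4s/3$. For $p\ge3$ it gives $(p-1)(c-1)\ge\frac23(p-1)c>4s/3$. Both contradict (\ref{bad}). \hfill$\Box$

\subsection*{Gluing the primes}

For a subring $R\subset\QQ$, let $\cE_R$ be the fibrewise localization of $\cE$. The fibration $\cE$ is the fibrewise homotopy pull-back, over $\cE_\QQ$, of the finitely many $\cE_R$ with
\[
R=\ZZ_{(p)}\quad(p\le N),\qquad R=\ZZ[1/N!].
\]
It is enough to find sections of these whose images in $\cE_\QQ$ are homotopic. Since $BG$ and $Y$ are simply connected, obstruction theory shows that pull-back along an $R$-homology equivalence $B'\to BG$ does not change the weak homotopy type of the space of sections of $\cE_R$.

Take $R=\ZZ_{(p)}$, and let $\cS(Q)$ be the space of sections of $\cE_R$ over $EG/Q$. A point of $Y^Q$ is a $G$-map $G/Q\to Y$, so there is a natural map $F(Q)\to\cS(Q)$. The target is a homotopy limit of $R$-local spaces, and so is $R$-local in the sense of \cite{bousfield1}. Applying functorial localization, we get a map ${\rm holim}_\cR\,F_R\to{\rm holim}_\cR\,\cS$. Its source is nonempty by Lemma 2, (ii) and (iii). By (i) its target is equivalent to the space of sections of $\cE_R$ over $BG$. We have obtained a section $\sigma_R$.

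Now restrict the diagram to the object $G/T$ with its automorphism group $S_N$. The homotopy colimit becomes $BN_G(T)$. Thus the restriction of $\sigma_R$ to $BN_G(T)$ comes from a point of the homotopy fixed point space
\begin{equation}\label{hfix}
\big((Y^T)_R\big)^{hS_N}.
\end{equation}

The space $Y^T$ is simply connected, being the complement of subspaces of codimension $m\ge3$ in $\RR^N$. If $N!$ is invertible in $R$, the higher cohomology of $S_N$ with coefficients in any $R$-module vanishes. Then (\ref{hfix}) is nonempty and connected by (iii). Moreover $BN_G(T)\to BG$ is an $R$-homology equivalence, both cohomology rings being $H^*(BT;R)^{S_N}$. For $R=\ZZ[1/N!]$ this provides the remaining section, which again comes from (\ref{hfix}). For $R=\QQ$ it shows that the rationalizations of all our sections are homotopic over $BN_G(T)$, and hence over $BG$. The Proposition is proved. \hfill$\Box$

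\subsection*{End of the proof of Theorem 1}

Let $m$ be the right hand side of (\ref{main}). If $m<N$, condition (A) holds and the Proposition gives $\mu(N)\le m$. This proves (\ref{main}).

If $\mu(N)\ne\ell(N)$, then $N$ lies in a gap between consecutive primes of length greater than $\frac12\sqrt N$. Heath-Brown \cite{hb} proved that the squares of the gaps between primes up to $x$ have sum $O_\epsilon(x^{23/18+\epsilon})$. There are therefore $O_\epsilon(x^{7/9+\epsilon})$ such $N$ in $(x/2,x]$, and we sum over dyadic intervals.

The table of record prime gaps in \cite{gaps} shows that $N-\ell(N)\le\frac12\sqrt N$ for $4356\le N\le4\cdot10^{18}$. Below $4356$ this inequality fails only for $N=188,189,190$.\footnote{For $N\le100$ the difference $N-\ell(N)$ is at most $4$, and it first reaches $1,2,3,4$ at $N=12,21,57,78$. For $100<N<4356$ the last prime up to $N$ is close enough, except in the gaps following $113$, $139$, $181$, $199$, $211$, $241$, $283$, $293$, $317$, $467$, $523$, $887$, $1069$, $1129$, $1327$ and $1669$. Other special integers subdivide all of these sufficiently, apart from the gap following $181$.} For these three values take $m=181$, so that $s\le9$. We have $a=23$ for $p=2$, $a\ge7$ for $p=3$, and $a=37$ for $p=5$. For $p\ge7$ we have $(p-1)(a-1)\ge12$. So (B) holds, and the proof is complete. \hfill$\Box$

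\section{K-theory and Large $N$}

In section two the dimension of the base was allowed to depend on $N$. For Theorem 2 we need one base that works for all ranks. We use two results.

First, let $\Phi_j\subset U(n)$ be the set of matrices $g$ with ${\rm rank}(g-1)\le j$. The Cayley transform identifies $\Phi_j/\Phi_{j-1}$ with the Thom space of the adjoint bundle over the Grassmannian ${\rm Gr}_j(\CC^n)$. Miller \cite{miller} proved that this filtration splits stably. In particular $\Phi_j\to U(n)$ is stably a split injection.

Second, for a finite $p$-group $P$, the Burnside ring $A(P)$ of stable $P$-maps $S^0\to S^0$ injects into the stable cohomotopy $\pi^0(BP_+)$. This follows from Carlsson's proof of the Segal conjecture \cite{carlsson1}. A nonzero class is nonzero on some finite skeleton, since the groups in the $\lim^1$ term are finite.

Let $P=P_q$ be the group (\ref{clock}). Put $H=PU(q)$, with Lie algebra $\mathfrak h$, and let $\Delta$ be the image of $P$ in $H$. The tangent bundle of $Z=H/\Delta$ is equivariantly $Z\times\mathfrak h$. Embed $Z$ in a representation $V$ of $H$, with normal bundle $\nu$. The Pontryagin--Thom collapse
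\begin{equation}
S^{V\oplus\mathfrak h}\longrightarrow Z^{\nu\oplus\mathfrak h}=Z_+\wedge S^V\longrightarrow S^V
\end{equation}
defines a stable $H$-map $S^{\mathfrak h}\to S^0$. Its composite with the inclusion $S^0\to S^{\mathfrak h}$ is the equivariant Euler characteristic of $Z$, whose degree on $P$-fixed points is $\chi(Z^P)$ \cite[Ch.~V]{lms}. Irreducibility gives $\mathfrak h^P=0$, so $Z^P=N_H(\Delta)/\Delta$ is finite and nonempty. The composite is thus nonzero in $A(P)$. Passing to Borel constructions, we find a finite skeleton $B$ of $BP$ such that the map
\begin{equation}\label{zero}
B_+\longrightarrow BH_+\longrightarrow BH^{\mathfrak h}
\end{equation}
is not stably null. Here the second arrow is the zero section of the Thom space.

Let $E\to B$ be the flat bundle of rank $q$ defined by $P$, and put $\xi=[E]-q$. Its Chern character vanishes, so $\xi$ is torsion. Suppose that a bundle of reduced class $\xi$ has a field of order less than $q$. Adding trivial lines with distinct large eigenvalues, we get a field $X$ of order less than $q$ on some $E\oplus\CC^r$.

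Embed this bundle in $B\times\CC^n$, with $\CC^r$ as a constant subspace, and let $\Pi$ be the projector on $E$. Consider
\begin{equation}
g:\Sigma(B_+)\to\Phi_q,\qquad g(t,x)=e^{2\pi it\,\Pi(x)},\qquad0\le t\le1 .
\end{equation}
On $E$ the Cayley transform of $g$ is a scalar that runs once through the real line. The composite of $g$ with $\Phi_q\to\Phi_q/\Phi_{q-1}\to\Sigma BH^{\mathfrak h}$ is therefore, up to sign, the suspension of (\ref{zero}).

Rescale $X$ so that its spectrum lies in $(0,\frac12)$. By compactness there is an $\epsilon\in(0,\frac12)$ such that no interval of length $\epsilon$ contains $q$ eigenvalues of any $X(x)$. Let $f$ be a continuous real function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon,\infty)$. Define
\begin{equation}
g'(t,x)=e^{2\pi if(t-X(x))}
\end{equation}
on $E\oplus\CC^r$, and extend it by the identity. Only eigenvalues in $(t-\epsilon,t)$ contribute to $g'-1$, so $g'$ takes values in $\Phi_{q-1}$.

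Linear interpolation of the exponents deforms $g'$ into the product of $g$ with a loop that is independent of $x$ and has winding number $r$. Concatenate $g'$ with the loop ${\rm diag}(e^{-2\pi irt},1,\dots,1)$. The result is a map into $\Phi_{q-1}$ homotopic to $g$ in $U(n)$. By Miller's splitting the two maps are stably homotopic in $\Phi_q$. Then (\ref{zero}) is stably null, a contradiction. This proves Theorem 2. \hfill$\Box$

\section{Some Remarks and Open Questions}

The map $BT\to BU(N)$ lifts to $\cE$, because a sum of line bundles has a field with simple spectrum. By the splitting principle, the cohomology and the complex K-theory of $BU(N)$ inject into those of $\cE$. So a bound on the order forces no universal relation among characteristic classes in either theory. This explains the use of stable cohomotopy in section four. Prime powers play a similar role in the filtration of connective K-theory studied by Arone and Lesh \cite{al}.

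Our examples can be placed on closed manifolds, since a finite complex is a retract of the double of a regular neighbourhood in Euclidean space. The proofs give no upper bound on their dimension, which is at least $n^2-1$ for a singularity of order $n$. On four and ten dimensional space-times the generic order is at most two and three respectively. The higher orders concern gauge conditions imposed continuously on families of gauge fields.

We expect $\mu(N)=\ell(N)$ for every $N$, but we have not proved it. Cram\'er's conjecture on prime gaps would leave at most finitely many exceptions. The restriction on $N-\ell(N)$ enters mainly in excluding (\ref{bad}). For larger $s$ a $p$-stubborn subgroup can have about $N/s$ blocks of weight just below $s$, together with about $s$ blocks of weight one. Our vanishing arguments do not reach the obstruction groups of such a subgroup.

\end{document}
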